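\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Slow bosons remove pairing and canted order from half-filled Bose-Fermi mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that slow bosons decide the competition between s-wave pairing and charge density wave order in the $3d$ Bose-Fermi Hubbard model with one boson and one fermion per site. The results hold for every fermionic attraction, with the thermodynamic limit taken first. When all bosonic energies are scaled to zero, at any ratio of hopping to repulsion, pairing cannot coexist with the bosons. This excludes a canted supersolid in that limit, while the density wave survives at strong attraction. When only the bosonic hopping is small, the pair condensate tends to zero with it, although at strong attraction it is finite at zero hopping. The paired density wave of dynamical mean-field theory therefore does not persist to small hopping in the ground state.
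\end{abstract}

\maketitle

A bosonic medium can bind fermions into a superconductor or arrange them into a crystal. Which of the two happens is an old question for electrons and phonons, and mixtures of cold atoms pose it with tunable couplings. It is most delicate at half filling, where the attractive Hubbard model has a pseudospin symmetry that rotates s-wave pairing into a charge density wave (CDW)~\cite{Yang}. An arbitrarily weak coupling to the medium can then choose either order, or a canted combination of both.

Anders \emph{et al.}~\cite{Anders} addressed this choice with single-site dynamical mean-field theory (DMFT). They found pairing for fast bosons and a CDW for slower ones. They also found two phases with both fermionic orders: a canted supersolid, and a paired CDW (CDW+SF$_{\rm f}$) throughout the region of insulating bosons. Static mean-field theory~\cite{Bukov} has since been applied to the same model, while related mixtures have been treated by DMFT~\cite{Titvinidze} and simulated in one dimension~\cite{Kromer}. That retardation favors a CDW is also known from strong-coupling expansions for phonons~\cite{Hirsch}. On the rigorous side, spin reflection positivity applies to finite systems~\cite{Lieb,Freericks}, and contour expansions apply near a classical limit~\cite{Miyao}. Long-range order in the pure Hubbard model at strong coupling was proved only recently~\cite{Mishra}. None of these results determines the direction of the order parameter in the mixture.

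In this Letter, we determine that direction for slow bosons without any approximation on the fermions, which may be gapless. The difficulty is that the ground states of the infinite Hubbard model are not known. We avoid computing them by extending Lieb's positivity to all periodic ground states at once.

Up to multiples of the particle numbers, the Hamiltonian of Ref.~\cite{Anders} on the cubic lattice is
\begin{align}
H&=H_{\rm f}+H_{\rm b}+g\sum_x n^{\rm b}_x(n^{\rm f}_x-1),\nonumber\\
H_{\rm f}&=K_\up+K_\dn-\frac U4\sum_x Z_{x\up}Z_{x\dn},\nonumber\\
H_{\rm b}&=t_{\rm b}T+\frac{U_{\rm bb}}2\sum_x n^{\rm b}_x(n^{\rm b}_x-1).\nonumber
\end{align}
Here $K=-t_{\rm f}\sum_{\langle xy\rangle}(c^\dagger_xc_y+{\rm h.c.})$ and $Z_x=1-2c^\dagger_xc_x$ are spinless operators, and an arrow denotes the copy acting on that spin. Further, $T=-\sum_{\langle xy\rangle}(b^\dagger_xb_y+{\rm h.c.})$, $U=-U_{\rm ff}>0$ and $g=U_{\rm bf}$. Bosonic occupations are unrestricted.

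We call a state periodic if it is invariant under the translations that preserve the two sublattices. A ground state of $H$ is a periodic state that minimizes the energy per site at densities $n^{\rm b}=n^{\rm f}=1$. This includes all translation-averaged limits of ground states on even tori. We use the standard ergodic decomposition and variational characterization of such states~\cite{BR}. Minimizers are stationary: $\omega([H,O])=0$ for bounded local $O$ that conserve the constrained densities. Otherwise a small unitary generated by the Hermitian or anti-Hermitian part of $O$, applied on a sparse periodic set and averaged over translations, would lower the energy.

With $\Delta_x=c_{x\dn}c_{x\up}$, define the staggered pseudospin by
\[
\sigma^1_x-i\sigma^2_x=\Delta_x,\qquad
\sigma^3_x=\tfrac12(-1)^x(n^{\rm f}_x-1).
\]
The symmetry of $H_{\rm f}$ rotates all $\bm\sigma_x$ as vectors. In an ergodic state, let $\bm m$ be the average of $\omega(\bm\sigma_x)$ over the two sublattices. Then $m^3$ is the CDW amplitude and $m_\perp=|m^1-im^2|$ is the pair amplitude. The average $M_\ell$ of $\Delta_x$ over a cube of even side $\ell$ converges strongly to $m^1-im^2$. For any periodic state, the pair condensate
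\[
P=\inf_\ell\,\omega(M_\ell^\dagger M_\ell)
\]
is the mean of $m_\perp^2$ over the ergodic components. It is upper semicontinuous in $\omega$, and it bounds the limit of $L^{-6}\|\sum_x\Delta_x\Psi_L\|^2$ for torus states $\Psi_L$ converging to $\omega$.

Finally, let $\kappa-6t_{\rm b}$ be the ground state energy per site of $H_{\rm b}$ at unit filling. We have $\kappa>0$, because $|b_x-b_y|^2$ and $n^{\rm b}_x(n^{\rm b}_x-1)$ cannot both have zero mean at this filling. We write $|O|^2=O^\dagger O$ throughout.

\medskip
\noindent{\bf Theorem.} \emph{Let $t_{\rm f}>0$ and $U>0$ be arbitrary.}

\emph{(i) Fix $t_{\rm b},U_{\rm bb}>0$ and $g\ne0$, and multiply all three by $\lambda$. In any limit of ground states as $\lambda\to0^+$, almost every ergodic component that contains bosons has $m_\perp=0$. If $|g|<\kappa$, this holds for almost every component, so that $P\to0$. If, in addition, $H_{\rm f}$ has an ergodic ground state with $\bm m\neq0$, then almost every component has $m^3\ne0$.}

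\emph{(ii) Fix $U_{\rm bb}$ and $g$ with $0<2|g|<U_{\rm bb}$. Then $P\to0$ as $t_{\rm b}\to0^+$, uniformly over ground states.}
\medskip

Corollary 1.8 of Ref.~\cite{Mishra} states that, for all sufficiently large $U/t_{\rm f}$, the half-filled torus ground states of $H_{\rm f}$ obey $\liminf_L L^{-6}\|\sum_x\Delta_x\Psi_L\|^2\ge1/500$. The last hypothesis of (i) therefore holds at strong attraction. There, (ii) shows that the condensate is discontinuous, since at $t_{\rm b}=0$ the torus ground state is the Mott state times $\Psi_L$. The proofs below do not use Ref.~\cite{Mishra}.

We begin with the pure fermions. Let $\mathcal G$ be the set of periodic states that minimize the energy per site of $H_{\rm f}$ with no constraint on the density, and let $e_{\rm f}$ be the minimum. The set $\mathcal G$ is invariant under pseudospin rotations. Each $\omega\in\mathcal G$ is represented by a vector $\Omega$ and a Hamiltonian $\hat H\ge0$ with $\hat H\Omega=0$~\cite{BR}.

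Let $\mathfrak A$ be the algebra of local spinless operators that conserve the particle number. We call an operator neutral if it conserves both spin populations. Put
\[
B(A,X)=\omega(X_\up\bar A_\dn),
\]
where the bar is complex conjugation in the occupation basis.

Restrict $\omega\in\mathcal G$ to a cube $\Lambda$ of side $\ell$, average over the two gauge groups, and purify. The result is a matrix $\Phi$ whose rows are up configurations and whose columns are down configurations together with an ancilla. Thus $B(A,X)=\Tr\Phi^\dagger X\Phi A^\dagger$. Write $\Phi=\xi V$, with $\rho=\Phi\Phi^\dagger$, $\xi=\rho^{1/2}$ and $V$ a partial isometry. Let $\rho'$ be the trace of $\Phi^\dagger\Phi$ over the ancilla, and set
\[
\Gamma_x=VZ_xV^\dagger,\qquad
\langle A,X\rangle_\rho=\Tr\xi A^\dagger\xi X .
\]
Then $B(Z_x,X)=\langle\Gamma_x,X\rangle_\rho$.

The affinity $I(\rho,\tilde\rho)=\Tr\rho^{1/2}\tilde\rho^{1/2}$ does not decrease when a quantum channel is applied to both arguments~\cite{Uhlmann}. Hence
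\begin{align*}
\|Z_x\|_\rho^2&=I(\rho,Z_x\rho Z_x),\\
\|\Gamma_x\|_\rho^2&=I(\Phi^\dagger\Phi,Z_x\Phi^\dagger\Phi Z_x)\le I(\rho',Z_x\rho'Z_x).
\end{align*}
The matrix $\xi$ is itself a state of both spins, with energy
\[
E(\rho)=2\Tr\rho K-\frac U4\sum_{x\in\Lambda}I(\rho,Z_x\rho Z_x).
\]
Expanding $\|\Gamma_x-Z_x\|_\rho^2$ gives a mixed-state form of Lieb's inequality~\cite{Lieb},
\begin{equation}
\omega(H_{{\rm f},\Lambda})\ge\frac{E(\rho)+E(\rho')}2+\frac U8\sum_x\|\Gamma_x-Z_x\|_\rho^2 .
\label{lieb}
\end{equation}
The left side is $e_{\rm f}\ell^3+O(\ell^2)$. No state of $\Lambda$ has energy below $e_{\rm f}\ell^3-O(\ell^2)$, as one sees by tiling the lattice with it. Therefore
\begin{equation}
E(\rho)=e_{\rm f}\ell^3+O(\ell^2),\quad
\sum_x\|\Gamma_x-Z_x\|_\rho^2=O(\ell^2).
\label{defect}
\end{equation}

In a finite system Lieb proceeds by showing that $\xi$ has full rank. The following lemma replaces that step.

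\medskip
\noindent{\bf Lemma 1.} \emph{For $\omega\in\mathcal G$ and every site $x$,
$\inf_{Y\in\mathfrak A}\omega(|Z_{x\dn}-Y_\up|^2)=0$.}
\medskip

\emph{Proof.} Let $\rho_i$ be the eigenvalues of $\rho$, and let $Z_{ij}$ be the matrix of $Z_x$ in its eigenbasis. Put $\tilde\rho=Z_x\rho Z_x$ and, for small $\varepsilon>0$,
\[
w_x=\sum_{\rho_i\le\varepsilon\rho_j}\rho_j|Z_{ij}|^2 .
\]
We first show that $w_x$ is small on average. We use the representation~\cite{Pusz}
\begin{multline*}
I(\rho,\tilde\rho)=\frac1\pi\int_0^\infty\!\frac{dr}{r^{3/2}}\,
\min_y\big[\Tr y^\dagger\rho y\\
+r\Tr(1-y)\tilde\rho(1-y)^\dagger\big],
\end{multline*}
which can be checked entry by entry in the two eigenbases. The minimizer $y_r$ satisfies
\[
\Tr\tilde\rho y_r=\sum_{ij}|Z_{ij}|^2\frac{r\rho_j^2}{\rho_i+r\rho_j}\ge\frac{w_x}2
\quad\text{for }r\ge\varepsilon .
\]
By the Schwarz inequality, the bracket exceeds its minimum by at least $r|\Tr\tilde\rho(y-y_r)|^2$. Replacing $\rho$ by $\rho+\varepsilon\tilde\rho$ adds at least $\varepsilon|\Tr\tilde\rho y|^2$. For $r\geq\varepsilon$ the minimum thus rises by at least $w_x^2\varepsilon r/[4(\varepsilon+r)]$. Integration gives
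\begin{equation}
I(\rho+\varepsilon\tilde\rho,\tilde\rho)\ge I(\rho,\tilde\rho)+\sqrt\varepsilon\,w_x^2/8 .
\label{gain}
\end{equation}

Now form $\rho_\varepsilon$ by conjugating $\rho$ with each $Z_x$ independently with probability $\varepsilon$. The kinetic energy changes by $O(\varepsilon\ell^3)$. The noise at sites other than $x$ can only increase the affinity at $x$. By operator monotonicity of the square root, that affinity is therefore at least $(1-\varepsilon)I(\rho+\varepsilon\tilde\rho,\tilde\rho)$. Since $E(\rho_\varepsilon)\ge e_{\rm f}\ell^3-O(\ell^2)$, Eqs.~(\ref{defect}) and (\ref{gain}) imply
\begin{equation}
\ell^{-3}\sum_xw_x^2\le C\sqrt\varepsilon+C/(\ell\sqrt\varepsilon).
\label{tail}
\end{equation}

Take $Y=\xi\Gamma_x\xi^{-1}$, with the inverse on the support of $\xi$. This operator conserves the particle number, and
\begin{align*}
\omega(|Z_{x\dn}-Y_\up|^2)&=1-\Tr\rho\Gamma_x^2\\
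&\le2\,{\rm Re}\Tr\rho Z_x(Z_x-\Gamma_x)\\
&\le4\sqrt{w_x}+2\varepsilon^{-1/4}\|Z_x-\Gamma_x\|_\rho .
\end{align*}
The second line uses $\Tr\rho(Z_x-\Gamma_x)^2\ge0$. For the third, we apply the Schwarz inequality separately to the pairs with $\rho_i\le\varepsilon\rho_j$ and to the rest, for which $\rho_j\le(\rho_i\rho_j/\varepsilon)^{1/2}$. Average over $x$, use Eqs.~(\ref{defect}) and (\ref{tail}), and let $\ell\to\infty$ and then $\varepsilon\to0$. Periodicity gives the claim at every site. $\square$

\medskip
Choosing $Y_n$ that approach the infimum, we can move a factor $Z_x$ from one spin to the other:
\begin{align}
B(AZ_x,X)&=\lim_n B(A,XY_n),\nonumber\\
B(Z_xA,X)&=\lim_n B(A,Y_n^\dagger X).
\label{move}
\end{align}
Stationarity of $X_\up\bar A_\dn$ similarly moves the hopping:
\begin{multline}
B([K,A],X)=-B(A,[K,X])\\
+\frac U4\sum_x\big[B(Z_xA,Z_xX)-B(AZ_x,XZ_x)\big].
\label{stat}
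\end{multline}
Only finitely many terms in this sum are nonzero.

We will use these identities through an elementary fact. Let $\mathcal V$ be a linear space of local spinless operators that is stable under $A\mapsto[K,A]$ and under multiplication by each $Z_x$ from either side. Let $S,S'$ be configurations of a cube, with projectors $\Pi_S,\Pi_{S'}$. If $S''$ differs from $S$ by one hop, then
\[
\Pi_{S''}\big[K,|S\rangle\langle S'|\big]\Pi_{S'}=\pm t_{\rm f}|S''\rangle\langle S'| ,
\]
and the right index can be moved in the same way. Hops connect all configurations with the same particle number. Consequently $1\in\mathcal V$ implies $\mathfrak A\subset\mathcal V$. Likewise, $c_uc_v\in\mathcal V$ for some $u\ne v$ implies that $\mathcal V$ contains every local operator that removes two particles.

The next lemma allows classical labels on the sites. They will record the bosonic occupations.

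\medskip
\noindent{\bf Lemma 2.} \emph{Let $\omega$ be a periodic state of the fermions and of labels $s_x$ from a finite set, with fermionic marginal in $\mathcal G$. Then $\omega(fA_\up\bar A_\dn)\ge0$ for all $A\in\mathfrak A$ and all local functions $f\ge0$ of the labels. Without labels, $\omega$ is determined on neutral operators by its up marginal, and $\omega(\bar X_\dn)=\omega(X_\up)$ for Hermitian $X\in\mathfrak A$.}
\medskip

\emph{Proof.} Condition on the labels in $\Lambda$. Inequality (\ref{lieb}) holds for each conditional state, so Eq.~(\ref{defect}) holds on average over the labels. Replace each conditional state by its matrix $\xi$, average over even translations, and take a limit point $\omega_*$ as $\ell\to\infty$. This is the canonical purification~\cite{Woronowicz}. It has all the stated properties, because $\Tr\xi A\xi A^\dagger\ge0$ and $\xi$ depends only on the up marginal. It remains to show that $\omega=\omega_*$ on neutral operators.

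Let $B_*$ be the form of $\omega_*$, and allow $X$ to carry a function of the labels. By construction $B_*(1,X)=B(1,X)$. By Eq.~(\ref{defect}), the fermionic marginal of $\omega_*$ lies in $\mathcal G$, and $B_*(Z_x,X)=B(Z_x,X)$. These two equalities show that $|Z_{x\dn}-Y_\up|^2$ has the same mean in both states. Hence Eq.~(\ref{move}) holds for $B$ and $B_*$ with the \emph{same} $Y_n$. Equation~(\ref{stat}) also holds for both, since the unitaries used to prove stationarity may depend on the labels. The space
\[
\mathcal V=\{A\in\mathfrak A:B(A,\cdot)=B_*(A,\cdot)\}
\]
therefore has the stability properties above. It contains $1$, so it equals $\mathfrak A$. $\square$

\medskip
Suppose now that the state in Lemma 2 is ergodic, and let $f_x$ be a function of $s_x$ with $0\le f_x\le1$. For $x\ne y$ we have $\Delta_x^\dagger\Delta_y=(c_x^\dagger c_y)_\up(c_x^\dagger c_y)_\dn$. Averaging the lemma over $y$ gives $\omega(f_x\Delta_x^\dagger)(m^1-im^2)\ge0$. This holds in every rotated frame, so
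\begin{equation}
\omega(f_x\bm\sigma_x)\ \text{is a nonnegative multiple of }\bm m
\label{align}
\end{equation}
when $\bm m\ne0$. For $\bm m=0$ we average
\[
0\le\omega(f_xf_y\Delta_x^\dagger\Delta_y)\le\omega(\Delta_x^\dagger\Delta_y)
\]
over $y$. The right side averages to zero, while the sites on the sublattice of $x$ contribute $\frac12|\omega(f_x\Delta_x)|^2$ to the middle. Thus Eq.~(\ref{align}) holds in this case too.

We now couple the fermions to adiabatic bosons, which may be superfluid or insulating.

\emph{Proof of (i).} Write $H=H_{\rm f}+\lambda H'$. Let $\mathcal K$ be the set of periodic joint states with fermionic marginal in $\mathcal G$. Comparison with states of $\mathcal K$ shows that the ground states of $H$ have bounded mean of $(n^{\rm b})^2$ and fermionic energy $e_{\rm f}+O(\lambda)$. It also shows that any limit $\omega$ minimizes $H'$ in $\mathcal K$ at unit densities.

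The constrained minimum is a convex function of the two densities. By particle-hole symmetry, $(1,1)$ lies in the relative interior of its domain. Hence there are Lagrange multipliers $\mu$ and $g\nu$ such that $\omega$, and almost all of its ergodic components, minimize on $\mathcal K$ the functional
\[
F=F_{\rm b}+2gC^3,\qquad
\bm C=\overline{(-1)^x\omega\big((n^{\rm b}_x-\nu)\bm\sigma_x\big)} .
\]
Here $F_{\rm b}$ is the mean of $H_{\rm b}-\mu\sum_xn^{\rm b}_x$ per site, and the long bar averages over the two sublattices.

Consider a minimizing component. Apply Eq.~(\ref{align}) with $f_x=\min(n^{\rm b}_x,N)/N$, multiply by $N$, and let $N\to\infty$. Together with the case $f_x=1$, this shows that $\bm C$ is a multiple of $\bm m$. Rotating the fermions rotates $\bm C$ and leaves $F_{\rm b}$ unchanged. So if $\bm C\ne0$, minimality forces $m_\perp=0$ and $m^3\ne0$.

Suppose instead that $\bm C=0$. The product of any bosonic state with a rotation-invariant state of $\mathcal G$ also has $\bm C=0$. Thus $\min F=\min F_{\rm b}$, and the bosonic marginal $\omega_{\rm b}$ of our component minimizes $F_{\rm b}$. We claim that this is impossible if $\omega_{\rm b}$ has positive density and $\mathcal G$ contains an ergodic state with $\bm m\ne0$.

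First, the kinetic energy of $\omega_{\rm b}$ is not zero. Otherwise $\omega_{\rm b}$ would also minimize the on-site part of $F_{\rm b}$, which at positive density requires $\mu\ge0$. A uniform Fock state with $n\ge1$ would then be a minimizer. But admixing $|n+1,n-1\rangle$ on disjoint bonds lowers its energy at first order.

We can therefore choose a direction such that the disjoint bonds $(u,v)$ leaving the even sites $u$ in that direction have $\omega_{\rm b}(b^\dagger_ub_v+{\rm h.c.})\ne0$. Apply $\exp[\alpha(b_u^\dagger b_v-b_v^\dagger b_u)]$ on all of them. This changes $F_{\rm b}$ by $O(\alpha^2)$. It changes the two sublattice densities by $\pm\gamma\alpha+O(\alpha^2)$, with $\gamma\ne0$. Take the product with the ordered fermionic state, rotated so that $\bm m$ points along the positive or negative third axis. Then
\[
F=\min F_{\rm b}\pm2g\big(C_0+\gamma|\bm m|\alpha\big)+O(\alpha^2),
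\]
with $C_0$ independent of $\alpha$. A suitable sign and a small $\alpha$ give $F<\min F$, which proves the claim.

A component with $m_\perp\ne0$ must have $\bm C=0$, and it supplies its own ordered state. It therefore contains no bosons. This is the first statement.

Finally, suppose a minimizing component has $\bm C=0$ and no bosons. Then $\min F=\min F_{\rm b}=0$. This requires $\mu\le-6t_{\rm b}$, since otherwise a dilute coherent state has $F_{\rm b}<0$. But $\omega$ itself has unit densities, so
\[
0=F(\omega)\ge\kappa-6t_{\rm b}-\mu-|g|\ge\kappa-|g| .
\]
For $|g|<\kappa$ this is a contradiction. Hence, whenever $\mathcal G$ contains an ordered state, almost every component has $\bm C\ne0$. The remaining statements follow, with $P\to0$ by upper semicontinuity. $\square$

\medskip
Insulating bosons act on the fermions through virtual doublon-hole pairs of finite lifetime. To treat them we need positivity at unequal imaginary times.

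\medskip
\noindent{\bf Lemma 3.} \emph{Let $\omega\in\mathcal G$ be ergodic with $m^1-im^2>0$. If each $O_j$ is some $\Delta_x$ or $\Delta_x^\dagger$, and $\tau_j\ge0$, then
\begin{equation}
\langle\Omega,O_0e^{-\tau_1\hat H}O_1\cdots e^{-\tau_k\hat H}O_k\Omega\rangle\ge0 .
\label{eucl}
\end{equation}
Moreover, $\omega(\Delta_u\Delta_v)>0$ for $u\ne v$.}
\medskip

\emph{Proof.} We first treat words with equally many $\Delta$ and $\Delta^\dagger$, for arbitrary $\omega\in\mathcal G$. Since $\hat H\ge0$,
\[
e^{-\tau\hat H}=\int\frac{\tau\,e^{it\hat H}}{\pi(\tau^2+t^2)}\,dt .
\]
The left side of Eq.~(\ref{eucl}) is thus the mean of a fixed quasilocal neutral operator, and is affine and continuous in $\omega$. The states obeying Eq.~(\ref{eucl}) for all such words form a compact convex set $\mathcal G_+\subset\mathcal G$.

Take a Hermitian $Q\in\mathfrak A$. On an even torus of side $L$, add to $H_{\rm f}$ the even translates of $\varepsilon(Q_\up+\bar Q_\dn)$. This Hamiltonian acts on matrices as
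\[
\Psi\mapsto K'\Psi+\Psi K'-\frac U4\sum_xZ_x\Psi Z_x ,
\]
with $K'$ Hermitian. By the Trotter formula its imaginary-time evolution preserves positive matrices. The Perron-Frobenius theorem shows that the projection of the identity onto the ground space is a nonzero positive matrix. It is periodic and commutes with the particle number $N$. After the phase change $(-1)^{N(N-1)/2}$, the operator $\Delta_x$ acts as $\Psi\mapsto c_x\Psi c_x^\dagger$. So Eq.~(\ref{eucl}) holds in this torus state.

Let $\varepsilon\to0$ with $\varepsilon L\to\infty$. The real-time dynamics converge by the Lieb-Robinson bound, so we obtain a state of $\mathcal G_+$. By the variational principle it minimizes the mean of $Q_\up+\bar Q_\dn$ over $\mathcal G$. By Lemma 2 it then minimizes that of $Q_\up$. Since $Q$ was arbitrary, the Hahn-Banach theorem shows that $\mathcal G_+$ and $\mathcal G$ have the same up marginals. Lemma 2 now gives $\mathcal G_+=\mathcal G$.

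For a general word, neutralize it with a power of $M_\ell$ or $M_\ell^\dagger$ on the left. Letting $\ell\to\infty$ produces a positive factor and proves Eq.~(\ref{eucl}).

For strictness, note that $\Delta_u\Delta_v=-(c_uc_v)_\up(c_uc_v)_\dn$. Multiplying by $M_\ell^{\dagger2}$ and using Lemma 2, we see that $-B$ is positive semidefinite on operators that remove two particles. Equations~(\ref{move}) and (\ref{stat}) hold for these operators too, so the null space of $-B$ has the stability properties of $\mathcal V$. If $\omega(\Delta_u\Delta_v)=0$, it contains $c_uc_v$ and hence every $c_xc_y$. Then $\omega(\Delta_x\Delta_y)=0$ for all $x,y$, which contradicts $m_\perp>0$. $\square$

\medskip
\emph{Proof of (ii).} Dropping terms fixed by the densities, we write $H=H_{\rm f}+\sum_xW_x+t_{\rm b}T$, where
\begin{align*}
W_x&=\tfrac12U_{\rm bb}(n^{\rm b}_x-1)^2+g(n^{\rm b}_x-1)(n^{\rm f}_x-1)\\
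&\ge(\tfrac12U_{\rm bb}-|g|)(n^{\rm b}_x-1)^2 .
\end{align*}
For an ordered bond $e=(u,v)$, let $a_e=|1,1\rangle\langle2,0|$ act on the bosons and put $D_e=n^{\rm f}_u-n^{\rm f}_v$. Then $T=-\sqrt2\sum_e(a_e+a_e^\dagger)+T'$, where the bond terms of $T'$ have no matrix elements into or out of $|1,1\rangle$.

Let $\delta$ be the mean of $(n^{\rm b}_x-1)^2$ in a ground state. Per site, $T'$ has mean $O(\delta)$ and $a_e$ has mean $O(\sqrt\delta)$. The ground state energy $e(t_{\rm b})$ is at most $e_{\rm f}$, so $\delta=O(t_{\rm b}^2)$. Every limit of ground states is therefore the Mott state times some $\omega\in\mathcal G$.

We show next that this $\omega$ maximizes
\begin{equation}
R(\omega)=\sum_e\langle\Omega,(\hat H+U_{\rm bb}+gD_e)^{-1}\Omega\rangle ,
\label{R}
\end{equation}
where $e$ runs over the twelve ordered bonds containing the origin. Since $\|gD_e\|<U_{\rm bb}$, the expansion in $g$ converges uniformly. So $R$ is affine and continuous on $\mathcal G$, as in Lemma 3. Call its maximum $R_*$.

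Local operators generate a core for $\hat H$. Given $\omega\in\mathcal G$ and $\eta>0$, we can thus choose neutral local $X_e$ such that
\begin{align*}
\tilde X_e&=[H_{\rm f},X_e]+(U_{\rm bb}+gD_e)X_e
\end{align*}
satisfies $\|(\tilde X_e-1)\Omega\|<\eta$. Then $\omega(X_e)$ equals the corresponding term of Eq.~(\ref{R}) up to $O(\eta)$.

For an upper bound on $e(t_{\rm b})$, take a maximizer $\omega$. Averaging it with its particle-hole image sets $n^{\rm f}=1$ without changing $R$. Act on its product with the Mott state by
\[
\exp\Big[\sqrt2\,t_{\rm b}\sum_e(a_e^\dagger X_e-{\rm h.c.})\Big],
\]
with $X_e$ extended periodically. The generator is a bounded finite-range interaction that conserves both densities and keeps $n^{\rm b}_x\le2$. The energy per site can therefore be Taylor expanded. Different $a_e^\dagger$ create orthogonal configurations, so it equals
\[
e_{\rm f}+t_{\rm b}^2\sum_e\big[\omega(X_e^\dagger\tilde X_e)-2\,{\rm Re}\,\omega(X_e)\big]+O(t_{\rm b}^3),
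\]
with the same twelve bonds as in Eq.~(\ref{R}). Letting $\eta\to0$ after $t_{\rm b}\to0$ gives
\begin{equation}
e(t_{\rm b})\le e_{\rm f}-R_*t_{\rm b}^2+o(t_{\rm b}^2).
\label{upper}
\end{equation}

Now let ground states $\omega'$ of $H$ converge as $t_{\rm b}\to0$, with fermionic limit $\omega$, and choose $X_e$ for this $\omega$. We use the stationarity of $X_e^\dagger a_e$. Its commutator with $H_{\rm f}+W_u+W_v$ is $-\tilde X_e^\dagger a_e$. Each of the finitely many other $W_x$ that contribute gives a term containing both $n^{\rm b}_x-1$ and $a_e$, whose mean is $O(\delta)$. The mean of $X_e^\dagger[T,a_e]$ tends to $\sqrt2\,\omega(X_e^\dagger)$. Therefore
\[
\omega'(\tilde X_e^\dagger a_e)=\sqrt2\,t_{\rm b}\,\omega(X_e^\dagger)+o(t_{\rm b}).
\]
By the Schwarz inequality, the left side differs from $\omega'(a_e)$ by $O(\eta t_{\rm b})$. As $\eta$ is arbitrary, the mean of $T$ per site is
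\begin{equation}
-2R(\omega)\,t_{\rm b}+o(t_{\rm b}).
\label{slope}
\end{equation}

The function $e(t_{\rm b})$ is concave, and the mean of $T$ in any ground state is a supergradient. By compactness, Eq.~(\ref{slope}) bounds all supergradients below by $-2R_*t_{\rm b}+o(t_{\rm b})$. Integrating shows that Eq.~(\ref{upper}) is an equality. Concavity then forces every supergradient to be $-2R_*t_{\rm b}+o(t_{\rm b})$. Thus $R(\omega)=R_*$, and almost every ergodic component of $\omega$ is a maximizer too.

It remains to show that an ergodic maximizer has $m_\perp=0$. We have $D_e=\pm2(\sigma^3_u+\sigma^3_v)$, so rotating the state amounts to replacing the third axis in $D_e$ by another direction. Suppose $m_\perp\ne0$. Choose new axes in which $\bm m$ points along the first axis and the old third axis lies in the $12$ plane, at an angle $\varphi_0\notin\pi\mathbb Z$. For the direction at angle $\varphi$ in this plane,
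\[
D_e=\pm\big[e^{i\varphi}(\Delta_u+\Delta_v)+{\rm h.c.}\big].
\]
Expand Eq.~(\ref{R}) in $g$, using
\[
(\hat H+U_{\rm bb})^{-1}=\int_0^\infty e^{-\tau(\hat H+U_{\rm bb})}d\tau .
\]
Odd orders cancel between the two orientations of each bond. By Lemma 3,
\[
R(\varphi)=\sum_qr_qe^{2iq\varphi},\qquad r_q\ge0 .
\]
The coefficient $r_1$ contains a positive multiple of
\[
g^2\!\int_0^\infty\!d\tau\,e^{-U_{\rm bb}\tau}
\langle\Omega,(\Delta_u+\Delta_v)e^{-\tau\hat H}(\Delta_u+\Delta_v)\Omega\rangle .
\]
The integrand is continuous and nonnegative, and equals $2\omega(\Delta_u\Delta_v)>0$ at $\tau=0$. Hence $r_1>0$ and $R(0)>R(\varphi_0)$, contradicting maximality. Every limit state has $P=0$, and compactness together with upper semicontinuity gives (ii). $\square$

\medskip
Part (ii) covers the couplings $U_{\rm bb}=20t_{\rm f}$, $U_{\rm ff}=-10t_{\rm f}$ and $|U_{\rm bf}|=8t_{\rm f}$ at which Ref.~\cite{Anders} reports CDW+SF$_{\rm f}$. A static Mott background leaves the pseudospin symmetry intact. Virtual hopping on bonds breaks it at order $t_{\rm b}^2$, and in an infinite system this is enough to remove the pair condensate.

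Nor can d-wave pairing, which lies outside single-site DMFT, take its place in the limit. As in finite Hubbard systems~\cite{Tian}, the Schwarz inequality for $B$ gives
\[
|\omega(c^\dagger_{x\up}c^\dagger_{x'\dn}c_{y'\dn}c_{y\up})|^2
\le\omega(\Delta_x^\dagger\Delta_y)\,\omega(\Delta_{x'}^\dagger\Delta_{y'}).
\]
A limit state with $P=0$ therefore has no pair condensate in any opposite-spin channel.

For fast superfluid bosons we do not control the expansion in $g$, but Lemma 3 fixes the form of its leading term. In an ergodic state of $\mathcal G$ with $\bm m\ne0$, consider the quadratic form
\[
\bm a\mapsto{\rm Re}\langle\Omega,(\bm a\cdot\bm\sigma_x)\,e^{-\tau\hat H}(\bm a\cdot\bm\sigma_y)\Omega\rangle .
\]
In any plane it has the angular dependence $r_0+r\cos2\varphi$, with $\varphi$ measured from the projection of $\bm m$. Every vector orthogonal to $\bm m$ is thus a principal axis, and the form is uniaxial about $\bm m$. Whatever the bosonic response function, the energy at order $g^2$ is then linear in $\cos^2\theta$, where $\theta$ is the canting angle. Within perturbation theory, a canted supersolid can reach $g=0$ only where the coefficient of $\cos^2\theta$ vanishes. This last inference assumes that the expansion is valid, and is not part of the theorem.

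In conclusion, we have shown beyond mean-field theory, and for every attraction, that slow bosons eliminate pairing in the half-filled Bose-Fermi Hubbard model. In the adiabatic limit there is no canted supersolid, and for $|g|<\kappa$ and strong attraction a pure CDW remains. Deep in the Mott regime the pair amplitude of the CDW+SF$_{\rm f}$ phase vanishes. These are statements about ground states in the two limits. We have not shown that $P$ is exactly zero at fixed $t_{\rm b}>0$, nor that the CDW amplitude is nonzero in (ii). A rigorous treatment of fast bosons also remains open.

\end{document}
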